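\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ba}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ob}{\Omega_{\mathrm{b}}}

\begin{document}
\title[On the $\Omega$-cluster]{On the $\Omega$-cluster and the partiality of its members}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Normann and Sanders on the finiteness functional $\Omega$ in Kleene's higher-order computability theory. Their \emph{second cluster theorem} lists twenty-two computationally equivalent operations, mostly on regulated functions and countable sets. We derive it from one listing lemma and one comparison of outputs. Two of its items are false as printed; we refute these and prove corrected versions. Their \emph{partiality theorem} says that no total functional is equivalent to $\Omega$. We obtain it by a diagonal argument, which also excludes every total functional between $\Omega$ and its restriction to singletons.
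\end{abstract}

\maketitle

\section{Introduction}\label{intro}
How hard is it to tell the empty set from a singleton? In Kleene's computability theory, this task is performed by the partial functional $\Omega$, which lists any set of reals with at most one element. Normann and Sanders prove two main theorems about $\Omega$ in \cite{NS}. By their \emph{second cluster theorem} (\cite[Theorem 4.12]{NS}), a long list of operations from real analysis are equivalent to $\Omega$, given Kleene's quantifier $\exists^2$. By their \emph{partiality theorem} (\cite[Theorem 3.46]{NS}), no total functional is equivalent to $\Omega$. We give simpler proofs of both.

\smallskip

The original proof of the cluster theorem is a network of reductions between the items. It imports equivalences from \cite{betwixt}, Gandy selection, and a theorem on countable hyperarithmetical sets, mostly in order to extract information from the output of one item or another. We observe that an output need not be decoded at all. It suffices to \emph{compare} it with the output for the empty set (Lemma \ref{compare}). In the other direction, every item is given by an explicit formula in a single sequence of reals (Lemma \ref{list}). The recursion theorem, used once, is the only tool beyond elementary analysis.

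\smallskip

The original proof of the partiality theorem approximates computations along a computable ordinal. It then shows that computations in $\Omega$ do not notice certain sets without hyperarithmetical elements, and applies this to jump-chains along a pseudo-well-ordering, as in the Gandy--Spector theorem. We keep the approximations, along an arbitrary countable ordinal, and replace the rest by a diagonal argument of a few lines. The result is also stronger, as it covers $\Omega$, its restriction $\Omega_1$ to singletons, and everything in between.

\smallskip

One qualification is needed. The cluster theorem cannot be proved exactly as printed: item (xviii), on the Banach indicatrix, is strictly stronger than $\Omega$, and item (xxi) asks for a maximum that need not exist. We prove the other twenty items as they stand, and these two in the form that the argument in \cite{NS} addresses. The printed forms are refuted in Section \ref{false}.

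\smallskip

As to related work, cluster theorems for closed and for ambivalent sets appear in \cite{open, ambi}, and \cite{open} extends the partiality theorem (see Remark \ref{credit}). We know of no earlier simplification of either proof. No result of \cite{NS, betwixt, open, ambi} is assumed below, and ideas taken from these papers are credited where they occur. Finally, Section \ref{prelim} contains the background, while the two theorems are proved in Sections \ref{partial} and \ref{cluster}. References to \cite{NS} follow the arXiv version with corrigendum.

\section{Preliminaries}\label{prelim}
We fix our conventions on computability (Section \ref{kleene}) and state the textbook results that are needed for the partiality theorem (Section \ref{dst}).

\subsection{Kleene's higher-order computability theory}\label{kleene}
We work in \textsf{ZFC}, and `computable' refers to Kleene's schemes S1--S9 (\cite{kleene, LN}). An oracle of type 3 may be partial: a call to it converges when the argument is total and lies in its domain. To compute a partial functional means to compute an extension of it. We write $\Psi\leq\Theta$ if $\Psi$ is computable in $\Theta$ and $\exists^2$, and we use the recursion theorem and the transitivity of $\leq$ freely. Nothing depends on the $\lambda$-calculus of \cite{NS}.

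\smallskip

First of all, $\Ba$ denotes Baire space $\N^\N$, and sets are given by their characteristic functions. The quantifier $\exists^2$ decides arithmetical statements, including equality in $\Ba$ and order in $\R$. It computes suprema and limits of sequences of reals, and it can delete repetitions and unwanted entries from a sequence. An \emph{enumeration} may contain blank entries, so that it can list a finite or empty set.

\begin{defi}
For a set $X$ with $|X|\leq 1$, the value $\Omega(X)$ is a finite sequence containing the elements of $X$, and $\Ob(X)=|X|$. The functional $\Omega_1$ is defined on singletons only, by $\Omega_1(\{x\})=x$.
\end{defi}
It does not matter whether $X$ ranges over subsets of $\Ba$, $\R$, or $(0,1)$. Indeed, Dedekind cuts and continued fractions give injections $\R\to\Ba\to(0,1)$ which $\exists^2$ computes, together with their ranges and inverses. Clearly $\Omega_1\leq\Omega$ and $\Ob\leq\Omega$. Also $\Omega\leq\Ob$, since the element $x$ of a singleton $X\subset\Ba$ satisfies $x(n)=k$ exactly when $\Ob(\{g\in X:g(n)=k\})=1$.

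\smallskip

Secondly, following \cite{NS}, a specification belongs to the \emph{$\Omega$-cluster} if $\Omega\leq\Psi$ for \emph{every} functional $\Psi$ meeting it, and $\Psi\leq\Omega$ for \emph{some} such $\Psi$.

\subsection{Some descriptive set theory}\label{dst}
Besides the elementary closure properties of the pointclasses involved, we use the following facts. Here $p\in\Ba$, and $\mathcal X$ is a finite product of copies of $\Ba$ and $\N$.
\begin{enumerate}
\item[(D1)] A set that is both analytic and coanalytic is Borel (\cite[14.11]{kechris}).
\item[(D2)] Every Borel set $B\subset\Ba$ is a continuous injective image of a closed subset of $\Ba$ (\cite[13.7]{kechris}). Passing to the graph, there is a closed $C\subset\Ba^2$ whose section $C_z$ is a singleton for $z\in B$ and empty for $z\notin B$.
\item[(D3)] A well-founded analytic relation on $\mathcal X$ has countable rank (\cite[31.1]{kechris}).
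\item[(D4)] If $P(x,g)$ is $\Pi^1_1(p)$, then so is $(\exists g\in\Delta^1_1(p,x))P(x,g)$ (\cite[4D.3]{mosch}).
\item[(D5)] There is a $\Pi^1_1(p)$ set $W\subset\N\times\mathcal X$ such that for every $\Pi^1_1(p)$ set $P\subset\N\times\mathcal X$, we have $W_i=P_i$ for some $i$ (the recursion theorem, \cite[3H.4]{mosch}).
\end{enumerate}

\section{Total versus partial functionals}\label{partial}
In this section, we prove the partiality theorem. We describe Kleene computations (Section \ref{states}), show that total functionals computable in $\Omega$ preserve Borel measurability (Section \ref{borel}), and then diagonalise (Section \ref{diag}).

\subsection{The shape of a computation}\label{states}
Consider a computation from an oracle $\Theta$ of type 3, a total $F$ of type 2, and $\exists^2$. Its subcomputations acquire new arguments of types 0 and 1 only. Each is therefore described by a \emph{state} $c\in\Ba$, which codes an index, the arguments of types 0 and 1, and the positions of $\Theta,F,\exists^2$ in the argument list. The schemes divide the states into four kinds, according to how the value $v(c)$ is obtained.
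\begin{enumerate}
\item[(a)] (S1--S3, S7) The value $v(c)$ is read off from $c$.
\item[(b)] (S4--S6, S9) There are states $c'$ and $c[n]$ for $n\in\N$, and $v(c)=v(c[v(c')])$.
\item[(c)] (S8, type 2) There are states $c[n]$ for $n\in\N$, and $v(c)=H(\lambda n.v(c[n]))$, where $c$ specifies whether $H$ is $F$ or $\exists^2$.
\item[(d)] (S8, type 3) There are states $c[g]$ for $g\in\Ba$, and $v(c)=\Theta(\lambda g.v(c[g]))$.
\end{enumerate}
The kind of $c$, the value in (a), and the states $c'$, $c[n]$, $c[g]$ are computable from $c,n,g$. If a scheme in (b) has only one subcomputation, then $c'$ is a dummy state of kind (a). A meaningless code is of kind (b) with $c'=c$.

The function $v$ is the least partial solution of (a)--(d), and $c$ \emph{converges} if $v(c)$ is defined. The \emph{children} of a convergent state are the states whose values occur on the right of its equation. This relation is well-founded and assigns an ordinal \emph{rank} to each convergent state.

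\subsection{Borel families}\label{borel}
A family $(F_z)_{z\in\Ba}$ of total functionals of type 2 is \emph{Borel} if $(z,g)\mapsto F_z(g)$ is a Borel function. The next lemma is a form of the weakness of $\Omega$ found in \cite[Theorem 3.36]{NS}, and rests on the same observation about hyperarithmetical singletons.

\begin{lemma}\label{pi}
For every Borel family $(F_z)$ there is a coanalytic relation $R$ such that whenever $c$ converges relative to $\Ob$ and $F_z$, we have $R(z,c,m)\leftrightarrow m=v(c)$.
\end{lemma}
\begin{proof}
Choose $p$ such that the family is $\Delta^1_1(p)$. We ask that $R(z,c,m)$ be equivalent to the following, according to the kind of $c$, where $H$ is $F_z$ or $\exists^2$:
\begin{enumerate}
\item[(a)] $m$ is the value read off from $c$;
\item[(b)] $(\exists n)\big[R(z,c',n)\wedge R(z,c[n],m)\big]$;
\item[(c)] $(\forall g)\big[H(g)=m\vee(\exists n)(\exists k\neq g(n))R(z,c[n],k)\big]$;
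\item[(d)] $\big[m=0\wedge(\forall g)R(z,c[g],0)\big]\vee\big[m=1\wedge(\exists g\in\Delta^1_1(p,z,c))R(z,c[g],1)\big]$.
\end{enumerate}
Since $R$ occurs only positively, substituting $W_i$ for $R$ in these clauses gives a $\Pi^1_1(p)$ relation of $(i,z,c,m)$, by (D4). Hence (D5) provides a $\Pi^1_1(p)$ solution $R$.

Any such solution will do, by induction on the rank of $c$. Cases (a) and (b) are immediate. In (c), the second disjunct says that $g\neq\lambda n.v(c[n])$. In (d), the argument of $\Ob$ is the set
\[
X=\{g:R(z,c[g],1)\}=\{g:\neg R(z,c[g],0)\}.
\]
This set is $\Delta^1_1(p,z,c)$, and it has at most one element because $c$ converges. If $X=\{x\}$, then $x$ is $\Delta^1_1(p,z,c)$, as $x(n)=k$ is equivalent both to $(\exists g\in X)(g(n)=k)$ and to $(\forall g\in X)(g(n)=k)$. Thus clause (d) holds exactly for $m=|X|$.
\end{proof}

\begin{cor}\label{bor}
Let $\Psi\leq\Omega$ take arguments $F$ of type 2 and $w\in\Ba$, with values in $\N$, and let $(F_z)$ be a Borel family. There is a coanalytic $R$ such that $R(z,w,m)\leftrightarrow m=\Psi(F_z,w)$ whenever $\Psi(F_z,w)$ is defined. If it is always defined, then it is a Borel function of $(z,w)$.
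\end{cor}
\begin{proof}
Apply the lemma to the initial state of a program for $\Psi$ from $\Ob$ and $\exists^2$. In the total case, the level sets form a countable partition into coanalytic sets. Each of them is then also analytic, and (D1) applies.
\end{proof}

\subsection{A diagonal argument}\label{diag}
We now come to the partiality theorem.

\begin{thm}\label{nototal}
There is no total functional $\Phi$ of type 3 with $\Omega_1\leq\Phi\leq\Omega$. In particular, no total $\Phi$ is equivalent to $\Omega$, or to $\Omega_1$, given $\exists^2$.
\end{thm}
\begin{proof}
Suppose $\Phi$ is such a functional. We evaluate states with $\Theta=\Phi$, and write $v^F(c)$ to display the input of type 2. As $\Omega_1\leq\Phi$, there are states $c_n$ with $v^{\{x\}}(c_n)=x(n)$ for all $x\in\Ba$ and $n\in\N$.

\smallskip

First of all, \emph{the ranks of these computations are below one countable ordinal $\alpha$.} By the recursion theorem and (a)--(d), the map $(F,c)\mapsto v^F(c)$ is computable in $\Phi$ and $\exists^2$, hence in $\Omega$ and $\exists^2$. Let $R$ be given by Corollary \ref{bor} for this map and the family $(\{x\})_{x\in\Ba}$. Put $(x,d)\prec(x,c)$ in the following cases:
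\begin{itemize}
\item $c$ is of kind (b), and $d=c'$ or $d=c[n]$ with $(\forall m\neq n)\neg R(x,c',m)$;
\item $c$ is of kind (c) or (d), and $d$ is some $c[n]$ or some $c[g]$, respectively.
\end{itemize}
This relation is analytic. If $c$ converges on $\{x\}$, then $(x,d)\prec(x,c)$ holds exactly for the children $d$ of $c$. The pairs reached from the $(x,c_n)$ by finite descending chains therefore form an analytic set of convergent computations. On this set, $\prec$ is well-founded and its rank function is the rank of computations. Now (D3) yields $\alpha$.

\smallskip

Secondly, \emph{we stop all computations at time $\alpha$.} For any total $F$, define total functions $v^F_\beta:\Ba\to\N$ by recursion on $\beta$. Let $v^F_0=0$. Let $v^F_{\beta+1}(c)$ be given by (a)--(d), with $v^F_\beta$ in place of $v$ on the right; this makes sense because $\Phi$ is total. At a limit $\gamma$, let $v^F_\gamma(c)$ be the eventual value of $(v^F_\beta(c))_{\beta<\gamma}$, or $0$ if there is none. Induction on $\beta$ gives two facts.
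\begin{itemize}
\item If $c$ converges on $F$ with rank below $\beta$, then $v^F_\beta(c)=v^F(c)$.
\item If $(F_z)$ is Borel and $\beta$ is countable, then $(z,c)\mapsto v^{F_z}_\beta(c)$ is Borel.
\end{itemize}
For the first, note that the children of a state of rank below $\beta+1$ have rank below $\beta$, and that the values are eventually correct below a limit. For the second, limit steps involve only countable unions and intersections, and (a)--(c) compose Borel maps. In (d), apply Corollary \ref{bor} to $\Phi$ and the Borel family $\lambda g.v^{F_z}_\beta(c[g])$, indexed by $(z,c)$.

\smallskip

Finally, \emph{we diagonalise.} Let $U\subset\Ba^3$ be a closed set whose sections $U_p$ comprise all closed subsets of $\Ba^2$, and put
\[
X_z=\{x:(z,z,x)\in U\},\qquad s(z)=\lambda n.v^{X_z}_\alpha(c_n).
\]
Then $s:\Ba\to\Ba$ is Borel, and $s(z)=x$ whenever $X_z=\{x\}$. Take $C$ as in (D2) for the Borel set $B=\{z:s(z)\notin X_z\}$, and take $p$ with $U_p=C$, so that $X_p=C_p$. If $p\in B$, then $X_p$ is a singleton, so $s(p)\in X_p$ and $p\notin B$. If $p\notin B$, then $X_p$ is empty, so $p\in B$. This is a contradiction.
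\end{proof}

\begin{rem}\label{credit}
The functions $v_\beta$ are the approximations of \cite[Definition 3.40]{NS}, and the bound $\alpha$ is a non-effective version of \cite[Lemma 3.45]{NS}. The last step adapts the diagonal proof of Becker's theorem that no Borel set separates the well-founded trees from the trees with a unique branch (see \cite[\S35.A]{kechris} and \cite{CD}).

Lemma \ref{pi} uses only that a non-empty $\Delta^1_1(p)$ set in the domain of $\Ob$ has a $\Delta^1_1(p)$ element. Compact sets share this property (\cite[\S4F]{mosch}). Hence the same proof allows the hypothesis $\Phi\leq\Omega_C$, where $\Omega_C$ decides whether a closed subset of $2^\N$ is empty. It is shown in \cite{open} that no total functional lies between $\Ob$ and $\Omega_C$.
\end{rem}

\section{The cluster theorem}\label{cluster}
In this section, we state the cluster theorem (Section \ref{statement}), isolate one lemma for each direction (Section \ref{lemmas}), and give the proof (Section \ref{equiv}). Only the counterexamples in Section \ref{false} use the previous section.

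\subsection{Definitions}\label{statement}
A function $f:[0,1]\to\R$ is \emph{regulated} if its one-sided limits $f(x\pm)$ exist; we put $f(0-)=f(0)$ and $f(1+)=f(1)$. Such functions are bounded, and they include the class $BV$ of functions of bounded variation. We write $D_f$ for the set of discontinuities and $V_c^d(f)$ for the variation on $[c,d]$. The \emph{envelopes} are
\[\textstyle
\underline f(x)=\sup_{\delta>0}\inf_{|y-x|<\delta}f(y),\qquad \overline f(x)=\inf_{\delta>0}\sup_{|y-x|<\delta}f(y).
\]
The function $f$ is \emph{quasi-continuous} at $x$ if, for all $\varepsilon>0$, each neighbourhood of $x$ contains a non-empty open set on which $f$ is within $\varepsilon$ of $f(x)$.

\smallskip

Next, the \emph{Banach indicatrix} is $N(f)(y)=\#\{x:f(x)=y\}\in\N\cup\{\infty\}$. For regulated $f$, we also count the crossings made during jumps. Let $\nu(x,y)=1$ if $y=f(x)$. Otherwise, let $\nu(x,y)$ count how many of the two closed segments, from $f(x-)$ to $f(x)$ and from $f(x)$ to $f(x+)$, contain $y$. The \emph{completed indicatrix} is
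\[\textstyle
N^*(f)(y)=\sum_{x\in[0,1]}\nu(x,y).
\]
It equals $N(f)$ for continuous $f$. Apart from countably many $y$, it is the count used in \cite{leader} to extend Banach's indicatrix theorem to discontinuous functions.

\smallskip

Below, $(A,Y)$ denotes a set $A\subset[0,1]$ with a map $Y:[0,1]\to\N$ that is injective on $A$. The word `increasing' may be read strictly or weakly. The numbering is that of \cite[Theorem 4.12]{NS}, which has $N(f)$ in (xviii) and $|f|$ in (xxi).

\begin{thm}[Second cluster theorem]\label{main}
Each of the following belongs to the $\Omega$-cluster. Hence they are computationally equivalent, given $\exists^2$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item From $f\in BV$, find increasing $g,h$ with $f=g-h$.
\item From $f\in BV$, find $\sup f$.
\item From $f\in BV$, enumerate $D_f$.
\item As in \textup{(i)}, given also an upper bound for $V_0^1(f)$.
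\item From $(A,Y)$, enumerate $A$.
\item The functional $\Omega$.
\item From $f\in BV$, enumerate the points where $f$ is not quasi-continuous.
\item From $f\in BV$, enumerate the points where $f$ is not lower semi-continuous.
\item From $f\in BV$ and $[c,d]\subset[0,1]$, find $V_c^d(f)$.
\item From $f\in BV$ and $[c,d]\subset[0,1]$, find an upper bound for $V_c^d(f)$.
\item From $f\in BV$, find reals with $D_f=\bigcup_n\big([0,1]\setminus\bigcup_m(a_{n,m},b_{n,m})\big)$.
\item From $x\in\R$ and $(A,Y)$, find $\sup_{a\in A}|x-a|$.
\item From $(A,Y)$, find an increasing $h:[0,1]\to\R$ with $D_h=A$.
\item From regulated $f$, enumerate $D_f$.
\item From regulated $f$, find $\sup f$.
\item From regulated $f$, output $(\underline f,\overline f)$ if $\underline f\neq\overline f$, and $(f)$ otherwise.
\item From regulated $f$, find a strictly increasing $h$, and $g$ continuous on an interval, with $f=g\circ h$.
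\item From regulated $f$, find $N^*(f)$.
\item From regulated $f$, find continuous functions converging pointwise to $f$.
\item From $(A,Y)$, a well-ordering of $A$, and a non-empty $B\subset A$, find the least element of $B$.
\item From regulated and upper semi-continuous $f$, find a point where $f$ attains its maximum.
\item From $A\subset\R$ without limit points, decide whether $A$ is finite or unbounded.
\end{enumerate}
\end{thm}

\subsection{Comparing and listing}\label{lemmas}
The first lemma gives the lower bounds. It extends an appeal to extensionality that is made for one particular functional in the proof of \cite[Theorem 4.4]{NS}.

\begin{lemma}[Comparison]\label{compare}
Let $T(X)\in\Ba$ be defined for all $X\subset(0,1)$ with $|X|\leq1$. If $T(\{x\})\neq T(\emptyset)$ for all $x$, then $\Omega\leq T$.
\end{lemma}
\begin{proof}
We have $\Ob(X)=0$ if and only if $T(X)=T(\emptyset)$, and $\exists^2$ decides the latter.
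\end{proof}

The second lemma gives the upper bounds. The self-reference in its proof comes from \cite[\S3.3]{betwixt} and \cite[Theorem 4.4]{NS}.

\begin{lemma}[Listing]\label{list}
From any sequence $(X_k)_{k\in\N}$ of finite subsets of $\R$, the functionals $\Omega$ and $\exists^2$ compute an enumeration of $\bigcup_kX_k$.
\end{lemma}
\begin{proof}
For finite $X$ and real $t$, use the recursion theorem to define
\[
E(X,t)=\Ob\big(\{x\in X:x<t\wedge E(X,x)=0\}\big),
\]
where $E(X,x)$ is called only if $x\in X$ and $x<t$. By induction on $|X\cap(-\infty,t)|$, the set in braces consists of the least element of $X\cap(-\infty,t)$, and is empty if there is none. Applying $\Omega$ to that set produces this element. Do so for $X=X_k\cap[r,\infty)$, for all $k\in\N$ and $r,t\in\Q$. Every element of $\bigcup_kX_k$ appears.
\end{proof}

\subsection{Computational equivalences}\label{equiv}
We now prove the two halves of Theorem \ref{main}. Item (vi) needs no argument.

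\begin{proof}[Proof that every item computes $\Omega$]
Let $X\subset(0,1)$ have at most one element. The function $\one_X$ has variation at most 2. If $X=\{x\}$, then at $x$ it is neither continuous, quasi-continuous, nor lower semi-continuous.

Given a functional meeting one of the specifications, apply it to the input below, with $[c,d]=[0,1]$ where relevant. Let $T(X)$ be the indicated part of the output, coded in $\Ba$.
\begin{center}
\small
\begin{tabular}{lll}
items & input & $T(X)$\\ \hline
ii, iii, vii--ix, xi, xiv, xv & $\one_X$ & the output\\
xvi & $\one_X$ & the length of the output\\
xviii & $\one_X$ & the value at $1$\\
xix & $\one_X$ & all values at rationals\\
v & $A=X$, $Y=0$ & the output\\
xii & $x=0$, $A=\{0\}\cup X$, $Y=\one_X$ & the output\\
xx & $A=B=\{0\}\cup X$, $Y=\one_X$, order $\geq$ & the output\\
xxi & $\one_{\{0\}}+2\cdot\one_X$ & the output\\
xxii & $X+\N$ & the output
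\end{tabular}
\end{center}
In each row, no answer is correct both for the empty set and for a singleton, so Lemma \ref{compare} applies. For (xix), note that the values at the rationals determine the continuous functions, and hence their limit.

For (x), choose $k\in\N$ above the bound returned for the zero function, and let $T(X)$ be the bound returned for $k\cdot\one_X$. Here we use one fixed name for the real $0$ throughout. Then $T(\emptyset)<k\leq T(\{x\})$, and Lemma \ref{compare} applies again.

There remain (i), (iv), (xiii), and (xvii). Use the input $\one_X$, with the bound 2 in (iv), and the input $(X,0)$ in (xiii). If $X=\{x\}$, then one of the increasing functions $u$ in the output is discontinuous at $x$. For a rational $q$ with $u(x-)<q<u(x+)$, we have
\[
x=\sup\big(\{0\}\cup\{r\in\Q\cap[0,1]:u(r)<q\}\big),
\]
as in \cite[Lemma 3.3]{betwixt}. Thus $X$ is non-empty exactly when one of these countably many suprema lies in $X$, which $\exists^2$ decides.
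\end{proof}

\begin{proof}[Proof that $\Omega$ computes every item]
We apply Lemma \ref{list} once to each input, and use only $\exists^2$ afterwards. For distinct $d_n\in[0,1]$ and bounded weights $l_n,r_n\geq0$, we need the function
\begin{equation}\label{jump}
h(x)=x+\sum_{d_n\leq x}2^{-n}l_n+\sum_{d_n<x}2^{-n}r_n.
\end{equation}
It is strictly increasing and, by uniform convergence, continuous away from the $d_n$. At $d_n$ it jumps by $2^{-n}l_n$ on the left (if $d_n>0$) and by $2^{-n}r_n$ on the right (if $d_n<1$).

\smallskip

First of all, consider the items about sets. The sets $X_k=\{x\in A:Y(x)=k\}$ yield an enumeration of $A$, which is (v). Then (xii) is a supremum over $\N$, (xx) is an arithmetical search, and (xiii) is \eqref{jump} with all weights equal to 1. For (xxii), the sets $A\cap[-k,k]$ are finite, so we can enumerate $A$ and test whether it is bounded.

\smallskip

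Secondly, let $f$ be regulated. The limits $f(x\pm)$ are computable in $\exists^2$. As in \cite{NS}, consider
\[
X_k=\{x\in[0,1]:|f(x)-f(x-)|+|f(x+)-f(x)|>2^{-k}\}.
\]
We have
\begin{equation}\label{lim}
f(y-),\ f(y),\ f(y+)\longrightarrow f(x\pm)\qquad\text{as }y\to x\pm.
\end{equation}
Hence $X_k$ has no limit point and is finite. Since $D_f=\bigcup_kX_k$, we obtain an enumeration $(d_n)$ of $D=D_f\cup(\Q\cap[0,1])$ without blanks or repetitions, where $d_0=0$ and $d_1=1$. The remaining items fall into four groups.

\smallskip

\emph{Exceptional points.} The envelopes at $x$ are the minimum and maximum of $f(x-),f(x),f(x+)$. The function $f$ is continuous at $x$ iff they agree, and lower semi-continuous iff $f(x)=\underline f(x)$. It is quasi-continuous at $x$ iff $f(x)$ equals a one-sided limit, not counting $f(0-)$ and $f(1+)$. Testing the points $d_n$ gives (iii), (vii), (viii), (xiv), and (xvi). For (xi), write each $\{a\}\subset D_f$ as the complement of $(-1,a)\cup(a,2)$, and let a blank entry give the complement of $(-1,2)$.

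\smallskip

\emph{Suprema.} A point outside $D$ can be moved to a nearby rational with an arbitrarily small change in $f$. Therefore $\sup_{[c,d]}f$ and $V_c^d(f)$ can be computed using only the points of $(D\cap[c,d])\cup\{c,d\}$. This gives (ii), (ix), (x), and (xv). For (i) and (iv), take $g(x)=x+V_0^x(f)$ and $h=g-f$. For (xxi), an upper semi-continuous function attains its supremum on each compact interval, and its maximum points on $[0,1]$ form a closed set. The least of them is thus
\[\textstyle
\inf\{q\in\Q\cap[0,1]:\sup_{[0,q]}f=\sup_{[0,1]}f\}.
\]

\emph{Interpolation.} Let $f_k$ be the polygonal function with nodes $(d_n,f(d_n))$ for $n\leq k+1$. For $x\in D$, we eventually have $f_k(x)=f(x)$. For $x\notin D$, the two neighbouring nodes tend to $x$, so $f_k(x)\to f(x)$ by continuity. This gives (xix).

\smallskip

\emph{Filling the jumps.} We follow Sierpi\'nski's construction (see \cite[Theorem 0.36]{ABM}). Take $h$ from \eqref{jump} with $l_n=|f(d_n)-f(d_n-)|$ and $r_n=|f(d_n+)-f(d_n)|$, and divide it by $h(1)$. Then $h(0)=0$ and $h(1)=1$, and $h$ jumps on a given side of $x$ exactly when $f$ does. The intervals $J_x=[h(x-),h(x+)]$ are disjoint and cover $[0,1]$: a point $t$ lies in $J_x$ for $x=\sup\{q\in\Q\cap[0,1]:h(q)\leq t\}$. Define $g$ on $J_x$ by linear interpolation between
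\[
(h(x-),f(x-)),\qquad(h(x),f(x)),\qquad(h(x+),f(x+)).
\]
Then $f=g\circ h$, and $g$ is continuous on each $J_x$. If $t$ tends to $h(x+)$ from above, then $t\in J_y$ with $y\to x+$. As $g(t)$ lies in the convex hull of $f(y-),f(y),f(y+)$, it tends to $f(x+)=g(h(x+))$ by \eqref{lim}. The same holds on the left, so $g$ is continuous. This gives (xvii).

Finally, $g$ takes the value $y$ exactly $\nu(x,y)$ times on $J_x$, so $N^*(f)=N(g)$. Moreover, $N(g)(y)\geq n$ iff there are $n$ disjoint non-degenerate closed intervals in $[0,1]$, with rational endpoints, on each of which $\inf|g-y|=0$. By continuity, these infima can be taken over $\Q$. Hence $\exists^2$ computes $N(g)(y)$, which gives (xviii).
\end{proof}

\subsection{On the two corrected items}\label{false}
We finish by showing that the printed forms of (xviii) and (xxi) fail. Recall that the \emph{Suslin functional} decides whether a tree on $\N$ has an infinite branch.

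\begin{thm}\label{counter}\leavevmode
\begin{enumerate}
\item[(a)] Any functional returning $N(f)$ for all $f\in BV$ computes the Suslin functional, given $\exists^2$. It is not computable in $\Omega$ and $\exists^2$.
\item[(b)] There is a regulated and upper semi-continuous $f$ such that $|f|$ has no maximum.
\end{enumerate}
\end{thm}
\begin{proof}
For (a), identify $\Ba$ with the irrationals in $(0,1)$ via continued fractions. The extensions of a finite sequence $\sigma$ are then the irrationals in an open interval $I_\sigma$ with rational endpoints. Let $(\sigma_n)$ list the finite sequences, and let $(q_n)$ list $\Q\cap[0,1]$. For a tree $S$, put
\[
f_S=\sum_{\sigma_n\notin S}2^{-n}\one_{I_{\sigma_n}}+\sum_n2^{-n}\one_{\{q_n\}}.
\]
This function is computable from $S$ and $\exists^2$, and has variation at most 8. Its zeros are exactly the infinite branches of $S$. Thus $N(f_S)(0)>0$ iff $S$ is ill-founded. The set of ill-founded trees is not Borel (\cite[27.1]{kechris}), so $\Omega$ and $\exists^2$ do not decide it, by Corollary \ref{bor}.

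For (b), take $f(0)=0$ and $f(x)=x-1$ for $x>0$.
\end{proof}

The argument for (xviii) in \cite{NS} computes $N(g)$ for a decomposition $f=g\circ h$ and identifies it with $N(f)$. This identification fails because $h$ need not be onto; for the decomposition above, $N(g)$ is $N^*(f)$. The argument for (xxi) in \cite{NS} concerns a maximum of $f$, and the two readings agree for $f\geq0$.

\end{document}
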